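\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\fn}[1]{\operatorname{#1}}
\newcommand{\CO}{C(\Omega_{\Z\pi})}

\title{Stable Birational Classes of Algebraic Tori\\ and Ideal Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a finite group, $T(\pi)$ the monoid of stable birational classes of $\pi$-tori, and $T^g(\pi)$ its maximal subgroup. By a theorem of Endo, Miyata and Kang, $T(\pi)$ is a finite group for exactly four families of groups, and it is then the class group $\CO$ of a maximal order. We give a presentation of $T^g(\pi)$ for every finite group $\pi$, and we determine the kernel of the natural map $\CO\to T^g(\pi)$. We obtain a closed formula for $T(\pi)$ whenever it is a group, i.e.\ whenever all Sylow subgroups of $\pi$ are cyclic, and a closed formula for $T^g(\pi)$ when $\pi$ is nilpotent.
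\end{abstract}

%------------------------------------S1
\section{Introduction}

Endo and Miyata \cite{EM2} found the finite groups $\pi$ for which the stable birational classes of $\pi$-tori form a finite group, and they identified this group with a class group. The proof was completed by Endo and Kang \cite{EK}. In this article we remove the restriction on $\pi$.

We first fix the terminology. Let $k'/k$ be a finite Galois extension with group $\pi$. A $\pi$-torus is an algebraic $k$-torus split by $k'$. It is determined by its character module, which is a $\pi$-lattice. A $\pi$-lattice is invertible if it is a direct summand of a permutation lattice.

\begin{defn}\label{d1.1}
$T(\pi)$ is the monoid of $\pi$-tori modulo stable birational equivalence, and $T^g(\pi)$ is its group of invertible elements. For $k$ infinite, $T^g(\pi)$ consists of the classes of the retract rational tori. One has $T(\pi)=T^g(\pi)$ if and only if all Sylow subgroups of $\pi$ are cyclic \cite[Theorem 1.5]{EM2}.

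Let $\Omega_{\Z\pi}$ be a maximal order of $\Q\pi$ containing $\Z\pi$. The locally free class group $C(\Z\pi)$ maps onto $\CO$, with kernel $\widetilde C(\Z\pi)$, and it maps to $T^g(\pi)$, with kernel $C^q(\Z\pi)$. By a theorem of Oliver \cite{Ol}, $\widetilde C(\Z\pi)\subset C^q(\Z\pi)$. Thus there is a natural map
\[
\iota:\CO\to T^g(\pi),\qquad \fn{Ker}(\iota)=C^q(\Z\pi)/\widetilde C(\Z\pi).
\]
\end{defn}

\begin{theorem}[{\cite{EM2}, \cite[Theorem 1.4]{EK}}]\label{t1.2}
$T(\pi)$ is a finite group if and only if $\pi$ is one of the groups $C_n$, $D_m$, $C_{q^f}\times D_m$, $Q_{4m}$. Here $m\ge3$ is odd; in the third case $q\nmid m$ is an odd prime and each prime divisor of $m$ generates $(\Z/q^f\Z)^\times$; in the fourth case each prime divisor of $m$ is $\equiv3\pmod 4$. For these groups $\iota$ is an isomorphism.
\end{theorem}

The cyclic case was also treated by Swan \cite{Sw}. For general $\pi$, Dress \cite{Dr} studied $T^g(\pi)$ and its rank under the name of the permutation class group. The map $\iota$ is surjective for $p$-groups \cite[Theorem 3.2]{EM2}. Endo and Miyata asked when $C^q(\Z\pi)=\widetilde C(\Z\pi)$. They proved the equality for several classes of groups \cite{EM1,EM3} and showed that it fails for a group $C_{15}\rtimes C_4$ \cite[Example 4.3]{EM1}. Recently Kresch and Tschinkel \cite{KT} gave an algorithm which decides whether a given lattice is stably permutation. Our concern is the structure of the whole group $T^g(\pi)$.

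\begin{defn}\label{d1.3}
For a prime $p$, let $I_p(\pi)$ be the Grothendieck group, with respect to direct sums, of the summands of permutation $\Z_p\pi$-lattices. Let $X(\pi)$ be the group of families $(\chi,(x_p)_p)$ such that $\chi\in K_0(\Q\pi)$ and $x_p\in I_p(\pi)$ have the same image in $K_0(\Q_p\pi)$. For $p\nmid|\pi|$ the element $x_p$ is determined by $\chi$, so $X(\pi)$ is free abelian of finite rank. An element of the Burnside ring $B(\pi)$ is called a \emph{relation} if its image in $X(\pi)$ is zero.

A section of $\pi$ is a quotient $U=N/N_0$ of a subgroup $N$ of $\pi$. It is \emph{cyclotomic} if it is given with a cyclic normal subgroup which is its own centralizer.
\end{defn}

The map $B(\pi)\to X(\pi)$ involves only ordinary and modular representation theory. By Conlon's theorem \cite[\S81]{CR2}, $Y-Y'$ is a relation if and only if $|Y^H|=|Y'^H|$ for all subgroups $H$ having a normal subgroup of prime power order with cyclic quotient.

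To a relation $\theta$ of a cyclotomic section $U$ we attach an explicit cocycle $t_\theta$ whose values are roots of unity. A solution $b$ of $g(b)/b=t_\theta(g)$ generates an ideal which descends to the fixed field of $U$. The class of this ideal is denoted by $\f c(\theta)$ (Definition \ref{d3.4}), and it is carried to $\CO$ by an induction map $\fn{ind}_U$ (Definition \ref{d4.1}).

\begin{theorem}\label{t1.4}
Let $\pi$ be any finite group.
\begin{enumerate}
\item[\rm(1)] $\fn{Ker}(\iota)$ is generated by the classes $\fn{ind}_U\f c(\theta)$, where $U$ runs over the hyperelementary cyclotomic sections of $\pi$ and $\theta$ over the relations of $U$.
\item[\rm(2)] Choose a basis $x_1,\dots,x_h$ of $X(\pi)$ and positive integers $u_1,\dots,u_{h'}$ such that $u_1x_1,\dots,u_{h'}x_{h'}$ is a basis of the image of $B(\pi)$. Then
\[
T^g(\pi)\simeq \frac{\CO\oplus\Z x_1\oplus\cdots\oplus\Z x_h}{\langle\, \fn{ind}_U\f c(\theta),\ \ u_jx_j-\f b_j\ (1\le j\le h')\,\rangle},
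\]
where $U,\theta$ are as in {\rm(1)} and the classes $\f b_j\in\CO$ are given by Formula \eqref{e2}.
\item[\rm(3)] Let $\Sigma$ be a simple component of $\Q\pi$ with center $K$, and let $c$ be the $\Sigma$-component of an element of $\fn{Ker}(\iota)$. For $i$ prime to $2|\pi|$, let $\sigma_i$ be the automorphism which raises the $2|\pi|$-th roots of unity to the $i$-th power. Then $\sigma_i(c)=ic$. In particular, $c$ is killed by the number of roots of unity in $K$. If $\Sigma$ ramifies at a real place, then $c=0$.
\end{enumerate}
\end{theorem}

In general the $u_j$ are the elementary divisors of an integer matrix, and we do not claim a closed formula for them. We do obtain closed formulae for nilpotent groups (Theorem \ref{t7.5}) and for all groups such that $T(\pi)$ is a group. The latter result needs some notation.

\begin{defn}\label{d1.5}
Let $G$ be a group whose Sylow subgroups are cyclic. Then $G=C_m\rtimes\langle\tau\rangle$, where $C_m$ is the commutator subgroup, $m$ is odd, and the order $n$ of $\tau$ is prime to $m$. The center $Z$ of $G$ lies in $\langle\tau\rangle$. Put $z=|Z|$, $A=C_m\times Z$, $\Gamma=G/A$ and $\gamma=|\Gamma|=n/z$. Write $\gamma=rs$, where $r$ is the largest divisor of $\gamma$ prime to $z$.

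Identify $A$ with the group of $mz$-th roots of unity in $F=\Q(\zeta_{mz})$. Conjugation embeds $\Gamma$ in $\fn{Gal}(F/\Q)$. Put $K=F^\Gamma$. Let $e_\infty=2$ if $K$ is real, $z=2$ and $m>1$; otherwise let $e_\infty=1$. Let $C_G$ be the ideal class group of $K$, taken in the narrow sense if $e_\infty=2$.

For a prime $p\mid m$, let $g_p$ be the number of primes of $K$ over $p$, let $q_p$ be their absolute norm, and let $e_p$ be their ramification index in $F/K$. Write $e_p=r_ps_p$ with $r_p\mid r$ and $s_p\mid s$. Define
\begin{gather*}
\rho_p=g_p\bigl(\gcd\{e_p,(q_p-1)/z\}-1\bigr)-\#\{d: d\mid r_p,\ d>1\},\\
s_0=\fn{lcm}\{e_\infty,\ s_p\ (p\mid m)\},\qquad w=s/s_0 .
\end{gather*}
For $d\mid r_p$, let $w_{p,d}$ be the largest divisor of $\gamma/e_p$ all of whose prime factors divide $zd$. Finally, define $\f c,\f b\in C_G$ as follows.
\begin{enumerate}
\item[(i)] If $r/\prod_p r_p$ is even, $\f c$ is the class of the rank one $O_K$-module $\{v\in O_F:\tau(v)=-v\}$. Otherwise $\f c=0$.
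\item[(ii)] Put $\zeta=\tau^\gamma\in Z\subset K^\times$, and let $K_w\subset F$ be the extension of $K$ of degree $w$. Choose $\eta\in K_w$ and a fractional ideal $\f a$ of $K_w$ with
\[
N_{K_w/K}(\eta)=(-1)^{s_0-1}\zeta,\qquad \eta\cdot\tau^r(\f a)=\f a;
\]
if $e_\infty=2$, take $\eta=1$ and $\f a=(1)$. (Their existence is shown in Section 6.) Then $\f b$ is the class of $N_{K_w/K}(\f a)$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{t1.6}
Suppose that all Sylow subgroups of $\pi$ are cyclic. Then $T(\pi)\simeq\bigoplus_{N\lhd\pi}T^*(\pi/N)$, where
\[
T^*(G)\simeq\frac{C_G\oplus\Z x}{\langle\,\f c,\ wx-\f b\,\rangle}\ \oplus\ \bigoplus_{p\mid m}\Bigl(\Z^{\rho_p}\oplus\bigoplus_{d\mid r_p,\ d>1}\Z/w_{p,d}\Z\Bigr).
\]
Under this isomorphism $\iota$ is the evident map from $\CO=\bigoplus_N C_{\pi/N}$.
\end{theorem}

Theorem \ref{t1.2} is the case in which all the $\rho_p$ vanish. Neither $\f c$ nor $\f b$ can be omitted. For a family of groups $C_{pq}\rtimes C_8$, the map $\iota$ is injective exactly when $x^2-pqy^2=-1$ has no integral solution. For $C_3\times Q_{532}$ it is injective, but its image is not a direct summand.

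The paper is arranged as follows. Section 2 relates $T^g(\pi)$ to a Grothendieck group. In Section 3 we define a determinant for lattices over crossed-product orders, and in Section 4 we use it to prove Theorem \ref{t1.4}. Section 5 contains a devissage theorem for groups with cyclic Sylow subgroups, and Section 6 contains the proof of Theorem \ref{t1.6}. The last section treats examples and nilpotent groups.

\bigskip
Terminology and notations. $C_n$, $D_n$ and $Q_{4n}$ are the cyclic, dihedral and generalized quaternion groups of orders $n$, $2n$ and $4n$. A group is hyperelementary if it is a semidirect product $C\rtimes P$ of a cyclic group and a group of prime power order prime to $|C|$. We write $\Z_p$ for the ring of $p$-adic integers, $M_p$ for $\Z_p\otimes M$, and $(M)_0$ for $M$ modulo torsion. Two lattices are in the same genus if all their completions are isomorphic. $O_K$ is the ring of integers of $K$. Class groups are written additively.

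%------------------------------------S2
\section{Preliminaries}

The material of this section is essentially known; see \cite{Dr,Fr,Ol} and \cite[Propositions 3.1 and 4.4]{KT}.

\begin{defn}\label{d2.1}
Let $\Sigma$ be a direct factor of a rational group algebra. Following Fr\"ohlich \cite{Fr}, we regard elements and id\`eles of the center of $\Sigma$ as Galois-equivariant functions on the absolutely irreducible characters $\chi$ of $\Sigma$. If $\alpha$ is an automorphism of a $\Sigma$-module $V$, its reduced norm $\fn{nr}(\alpha)$ sends $\chi$ to the determinant of $\alpha$ on $\fn{Hom}(V_\chi,\overline\Q\otimes V)$, where $V_\chi$ affords $\chi$.

Let $C(\Sigma)$ be the group of fractional ideals of the center modulo those generated by reduced norms. It is the direct sum of the ideal class groups of the centers of the simple components, taken in the narrow sense for the components which ramify at the real places. We identify $\CO$ with $C(\Q\pi)$ by Swan's theorem \cite[Theorem 35.14]{Re}.

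Let $M,M'$ be lattices in the same genus over an order in $\Sigma$. Choose isomorphisms $\phi:\Q M\to\Q M'$ and $\phi_p:M_p\to M'_p$, with $\phi_p=\phi$ for almost all $p$. Define $\fn{cl}(M,M')\in C(\Sigma)$ to be the class of the ideal with local generators $\fn{nr}(\phi\phi_p^{-1})$. It is independent of the choices and additive with respect to direct sums.
\end{defn}

\begin{lemma}\label{l2.2}
Let $\Lambda\subset\Sigma$ and $\Lambda'\subset\Sigma'$ be orders, and let $W$ be a $(\Lambda',\Lambda)$-bimodule which is finitely generated over $\Z$. Let $n(\chi,\chi')$ be the multiplicity of $\chi'$ in $W\otimes_\Lambda V_\chi$. The formula
\[
(W_*x)(\chi')=\prod_\chi x(\chi)^{n(\chi,\chi')}
\]
defines a homomorphism $W_*:C(\Sigma)\to C(\Sigma')$ which commutes with the Galois action on the centers, and
\[
\fn{cl}\bigl((W\otimes_\Lambda M)_0,(W\otimes_\Lambda M')_0\bigr)=W_*\fn{cl}(M,M').
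\]
\end{lemma}

\begin{proof}
The numbers $n(\chi,\chi')$ are invariant under simultaneous Galois conjugation. Hence the formula defines a homomorphism of id\`ele groups which preserves unit id\`eles and commutes with the (abelian) Galois action. The multiplicity space of $\chi'$ in $W\otimes V$ is, functorially in $V$, the direct sum over $\chi$ of $n(\chi,\chi')$ copies of the multiplicity space of $\chi$ in $V$. Thus $\fn{nr}(1\otimes\alpha)=W_*\fn{nr}(\alpha)$, both globally and locally. The assertions follow.
\end{proof}

Let $I(\pi)$ be the Grothendieck group of invertible $\pi$-lattices with respect to direct sums. Each class in $T^g(\pi)$ is represented by an invertible lattice. Two invertible lattices give the same class if and only if they become isomorphic after adding permutation lattices (see \cite[Section 2]{EK}). Therefore
\[
T^g(\pi)\simeq\fn{Coker}\bigl(B(\pi)\to I(\pi)\bigr).
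\]
For a hereditary order $\Lambda\subset\Sigma$, define $X(\Lambda)$ as in Definition \ref{d1.3}, using $K_0(\Sigma)$ and the groups $K_0(\Lambda_p)$.

\begin{lemma}\label{l2.3}
There are exact sequences
\begin{gather*}
0\to C(\Q\pi)\to I(\pi)\to X(\pi)\to0,\\
0\to C(\Sigma)\to K_0(\Lambda)\to X(\Lambda)\to0\quad(\Lambda\text{ hereditary}),
\end{gather*}
in which $\fn{cl}(M,M')$ is sent to $[M]-[M']$. The first injection induces $\iota$.
\end{lemma}

\begin{proof}
Let $(\chi,(x_p))\in X(\pi)$. After adding a large permutation lattice, we may assume that $\chi$ is the class of a module $V$ and that $x_p$ is the class of a full lattice in $\Q_p\otimes V$ for each $p$ dividing $|\pi|$. Choose a $\pi$-lattice $M\subset V$ with these completions. The evaluation map $\bigoplus_{H\subset\pi}\Z[\pi/H]\otimes M^H\to M$ is surjective on $H$-fixed points for all $H$. Hence it splits at every prime, and so it splits. Thus $M$ is invertible, and $I(\pi)\to X(\pi)$ is onto.

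By the Krull--Schmidt theorem, the kernel consists of the differences $[M]-[M']$ of lattices in the same genus, and $\fn{cl}$ is a homomorphism on it. By the Jacobinski--Roiter theorem \cite[Theorem 31.28]{CR1}, $M\oplus\Z\pi\simeq M'\oplus\mathcal A$ for a projective ideal $\mathcal A$. The class $\fn{cl}(\mathcal A,\Z\pi)$ is the image of $\mathcal A$ under the surjection $C(\Z\pi)\to\CO$. Oliver's theorem \cite[Theorem 5]{Ol} says that, if this image is zero, then $\mathcal A\oplus P\simeq\Z\pi\oplus P$ for some permutation lattice $P$. So $\fn{cl}$ maps the kernel isomorphically onto $C(\Q\pi)$.

The second sequence is obtained in the same way. Oliver's theorem is replaced by Jacobinski's theorem that a hereditary order has the same locally free class group as a maximal order containing it \cite[\S40]{Re}.
\end{proof}

We call the image of an element in $X(\pi)$ or $X(\Lambda)$ its \emph{genus}. A relation $\theta$ of $\pi$ defines an element $\delta(\theta)\in C(\Q\pi)\subset I(\pi)$, and $\fn{Ker}(\iota)$ is the set of all these elements.

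%------------------------------------S3
\section{Crossed-product orders}

\begin{defn}\label{d3.1}
Let $U$ be a finite group with a cyclic normal subgroup $A=\langle\sigma\rangle$ of order $a$ which is its own centralizer. With $\Phi_a$ the cyclotomic polynomial, put
\[
\Lambda=\Lambda_U=\Z U/\langle\Phi_a(\sigma)\rangle,\qquad \Sigma=\Sigma_U=\Q\Lambda,\qquad S=\Z A/\langle\Phi_a(\sigma)\rangle=\Z[\zeta_a].
\]
The group $\Gamma=U/A$ acts faithfully on $F=\Q S$. Put $K=F^\Gamma$. The inertia group $\Gamma_p\subset\Gamma$ of the primes over $p$ is the centralizer of the prime-to-$p$ part of $A$.

The ring $\Lambda$ is a crossed-product order of $\Gamma$ over $S$ in the central simple $K$-algebra $\Sigma$. The characters of $\Sigma$ are the irreducible characters of $U$ which are faithful on $A$. They are exactly the faithful irreducible characters, since each non-trivial normal subgroup of $U$ meets $A$ non-trivially.

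We say that $U$ is \emph{quaternionic} if some $j\in U$ induces complex conjugation on $F$ and satisfies $j^2=-1$ in $\Lambda$; we then fix $j$. This happens precisely when $\Sigma$ ramifies at the real places. An element $b\in F^\times$ is \emph{admissible} if $U$ is not quaternionic, or if $b$ is real and totally positive.
\end{defn}

\begin{defn}\label{d3.2}
Consider the pairs $(\f A,y)$, where $y:U\to F^\times$ is a $1$-cocycle and $\f A$ is a fractional $S$-ideal with $y_g\,g(\f A)=\f A$ for all $g\in U$. The group $U$ acts on $\f A$ by $v\mapsto y_g\,g(v)$. The pairs form a group under componentwise multiplication. Let $\fn{Pic}(U)$ be its quotient by the pairs $(b^{-1}S,\ g\mapsto g(b)/b)$ with $b$ admissible. We write $\fn{Pic}(U)$ additively.

Let $M$ be a $\Lambda$-lattice of $S$-rank $\nu$. Choose an $F$-basis of $\Q M$, of the form $v_1,jv_1,v_2,jv_2,\ldots$ if $U$ is quaternionic, and let $\omega$ be its exterior product. Write $\bigwedge_S^\nu M=\f A\omega$ and $g\omega=y_g\omega$. Define
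\[
\det M=(\f A,y)\in\fn{Pic}(U).
\]
A change of basis multiplies $\omega$ by an admissible element: in the quaternionic case the factor is the reduced norm of a matrix over the totally definite quaternion algebra $F+Fj$. So $\det M$ is well defined. It is additive, and we extend it to formal differences of lattices.
\end{defn}

\begin{lemma}\label{l3.3}
{\rm(1)} The map $\f a\mapsto(\f aS,1)$ embeds $C(\Sigma)$ in $\fn{Pic}(U)$. If $M$ and $M'$ are in the same genus, then $\det M-\det M'=\fn{cl}(M,M')$.

{\rm(2)} Let $M$ be a formal difference of $\Lambda$-lattices, of $S$-rank $\nu$. A pair $(\f A,y)$ is congruent to $\det M$ modulo $C(\Sigma)$ if and only if
\begin{enumerate}
\item[\rm(a)] $y_c=c^\nu$ for $c\in A$;
\item[\rm(b)] for each $p\mid a$, $\f A_p\simeq\bigwedge^\nu M_p$ as $S_p$-modules with $U$-action;
\item[\rm(c)] in the quaternionic case, $y_g\,(gjg^{-1}j^{-1})^{-\nu/2}$ is admissible for all $g\in U$.
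\end{enumerate}
If $F/K$ is tamely ramified, {\rm(b)} may be replaced by
\begin{enumerate}
\item[\rm(b$'$)] for each prime $\f P\mid p$ of $S$ ramified over $K$, the preimage of $\Gamma_p$ in $U$ acts on $\f A/\f P\f A$ by the determinant of its action on $M/\f PM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pair $(\f aS,1)$ is trivial if and only if $\f a$ has an admissible generator in $K$, i.e.\ if and only if $\f a$ is trivial in $C(\Sigma)$. For the second assertion, identify $\Q M$ with $\Q M'$ by $\phi$ and use the same $\omega$ for both lattices. Then $M_p=\alpha_pM'_p$ with $\alpha_p=\phi\phi_p^{-1}$. The $F$-determinant of $\alpha_p$ is $\fn{nr}(\alpha_p)$, because $F$ is a self-centralizing subfield of $\Sigma$.

(2) The pair defining $\det M$ satisfies the conditions. For (c), use $gjv_i=(gjg^{-1}j^{-1})\,j\,gv_i$, where the commutator lies in $A$. The conditions are multiplicative, and for $M=0$ they hold for every pair representing an element of $C(\Sigma)$. It remains to prove the converse for $M=0$.

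By (a), $y$ is a cocycle of $\Gamma$. By Hilbert's Theorem 90, $y_g=b/g(b)$ for some $b$. In the quaternionic case we take $b=\sum_{g\in\Gamma}y_g$, which is admissible by (c). So we may assume that $y=1$ and that $\f A$ is $\Gamma$-stable. Now (b) says that $\f A_p$ has a generator in $\Q_p\otimes K$ for $p\mid a$. Since $F/K$ is unramified at the other primes, $\f A$ is extended from $K$. In the tame case $\Gamma_p$ acts faithfully on $\f P/\f P^2$. Hence (b$'$) says that $|\Gamma_p|$ divides the exponent of $\f P$ in $\f A$, and the conclusion is the same.
\end{proof}

The conditions in (2) involve only the completions of $M$. A pair satisfying them is said to be \emph{adapted} to the genus of $M$.

\begin{defn}\label{d3.4}
Let $Y$ be a finite $U$-set, and let $v_1,\dots,v_\nu$ represent the free $A$-orbits in $Y$. In the quaternionic case $A\langle j\rangle$ acts freely on the union of these orbits, and we choose the representatives in pairs $v,jv$. Write $gv_i=c_i(g)v_{g(i)}$ with $c_i(g)\in A$, and put
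\[
t_Y(g)=\fn{sgn}(i\mapsto g(i))\prod_i c_i(g)\in\pm A\subset F^\times .
\]
The $v_i$ form an $S$-basis of $(\Lambda\otimes_{\Z U}\Z Y)_0$, so that
\begin{equation}\label{e1}
\det\,(\Lambda\otimes_{\Z U}\Z Y)_0=(S,t_Y).
\end{equation}
For $\theta=Y-Y'$ put $t_\theta=t_Y/t_{Y'}$. If $\theta$ is a relation, define $\f c(\theta)=(S,t_\theta)$. By Lemmas \ref{l2.2} and \ref{l3.3}, $\f c(\theta)$ lies in $C(\Sigma)$ and is the $\Sigma$-component of $\delta(\theta)$. Explicitly, there is an admissible $b$ with $t_\theta(g)=g(b)/b$ and $bS=\f aS$ for an ideal $\f a$ of $K$, and $\f c(\theta)$ is the class of $\f a$.

If $U$ is quaternionic, then $\f c(\theta)=0$. Indeed, $g(b)/b$ is then a totally positive root of unity, so $t_\theta=1$.
\end{defn}

For $d\mid a$ let $A_d$ be the subgroup of $A$ of order $d$. With $\mu$ the M\"obius function, define an operator $f$ on $B(U)$ by
\[
fY=\sum_{d\mid a}\mu(d)\,(A_d\backslash Y)
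\]
(compare the faithful idempotents in \cite{Bo}). It preserves relations, and $t_{fY}=t_Y$. For an irreducible character $\chi$ of $U$, the sum of the $\mu(d)$ with $A_d\subset\fn{Ker}\chi$ is $1$ if $\chi$ belongs to $\Sigma$, and $0$ otherwise. Thus Lemma \ref{l2.2} shows that $\delta(f\theta)=\f c(\theta)$ in $C(\Q U)$ for every relation $\theta$.

\begin{lemma}\label{l3.5}
Suppose that $U=A\rtimes\Gamma$. If a cocycle $t:\Gamma\to A$ is a coboundary on each $\Gamma_p$, then $(S,t)=\f c(\theta)$ for some relation $\theta$ of $U$.
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be two copies of $A$, on which $A$ acts by translation. Let $g\in\Gamma$ act on $Y$ by $v\mapsto t_g\,g(v)$ and on $Y'$ by $v\mapsto g(v)$. Put $\theta=f(Y-Y')$. Then $t_\theta=t$, and we must show that $\theta$ is a relation.

Fix a prime $p$. Let $A'$ be the prime-to-$p$ part of $A$, and let $e\in\Z_pA'$ be the idempotent belonging to the faithful characters of $A'$. The image of $fY$ in $I_p(U)$ is the class of $e\Z_pY$ minus, if $p\mid a$, the class of its $A_p$-coinvariants. By Clifford theory over an unramified extension of $\Z_p$, together with the Noether--Deuring theorem, $e\Z_pY$ is determined by its restriction to the centralizer $A\rtimes\Gamma_p$ of $A'$. The sets $Y$ and $Y'$ are isomorphic over this subgroup. Hence $\theta$ vanishes in $I_p(U)$.
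\end{proof}

%------------------------------------S4
\section{Proof of Theorem \ref{t1.4}}

\begin{defn}\label{d4.1}
Let $U=N/N_0$ be a cyclotomic section of $\pi$. For a $\pi$-lattice $M$ put $M_U=(\Lambda_U\otimes_{\Z N}M)_0$. For $\theta\in B(\pi)$ put $\theta_U=N_0\backslash\theta\in B(U)$. By Lemma \ref{l2.2}, the bimodules $\Lambda_U\otimes_{\Z N}\Z\pi$ and $\Z\pi\otimes_{\Z N}\Lambda_U$ define maps
\[
\fn{res}_U:C(\Q\pi)\to C(\Sigma_U),\qquad \fn{ind}_U:C(\Sigma_U)\to C(\Q\pi).
\]
\end{defn}

The next lemma is a form of the detection theorem of Hambleton, Taylor and Williams \cite{HTW}. We include a proof, which also shows how to find the sections.

\begin{lemma}\label{l4.2}
There are hyperelementary cyclotomic sections $U_i$ of $\pi$ and integers $n_i$ such that $\sum_i n_i\fn{ind}_{U_i}\circ\fn{res}_{U_i}$ is the identity of $C(\Q\pi)$.
\end{lemma}

\begin{proof}
Step 1. By Lemma \ref{l2.2}, it is enough to prove the same identity for the corresponding operators on characters. The operator for $U$ is
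\[
\chi\longmapsto\sum_\psi\langle\chi,\psi^\pi\rangle\,\psi^\pi ,
\]
where $\psi$ runs over the characters of $\Sigma_U$, regarded as characters of $N$. These $\psi$ form one Galois orbit.

By Solomon's induction theorem, $1=\sum_H a_H(1_H)^\pi$ with $a_H\in\Z$ and $H$ hyperelementary. Hence $\chi=\sum_H a_H(\chi|_H)^\pi$, and we may assume that $\pi=C\rtimes P$ is hyperelementary, with $P$ an $\ell$-group. It now suffices to find, for each irreducible $\chi$, a cyclotomic section $U$ and a character $\psi$ of $\Sigma_U$ with $\chi=\psi^\pi$ and $\Q(\psi)=\Q(\chi)$. For then the operator for $U$ is the projection onto the span of the Galois orbit of $\chi$.

\medskip
Step 2. We argue by induction on $|\pi|$, and we may assume that $\chi$ is faithful. Since $\pi$ is supersolvable, a maximal abelian normal subgroup $A$ is its own centralizer. If $A$ is cyclic, take $U=\pi$.

Otherwise the $\ell$-part of $A$ is not cyclic. As $\pi$ acts on it through an $\ell$-group, $\pi$ has a normal subgroup $V=V_1\times V_2\simeq C_\ell\times C_\ell$ with $V_1$ central. The center of $\pi$ is cyclic, so the centralizer $\pi_1$ of $V$ has index $\ell$. The restriction of $\chi$ to $V_1$ is a multiple of a non-trivial linear character. Its $\ell$ extensions to $V$ are permuted transitively by $\pi$, and exactly one of them is trivial on $V_2$. By Clifford's theorem, $\chi$ is induced from the irreducible character $\chi_1$ of $\pi_1$ afforded by the $V_2$-fixed vectors. Since $\chi_1(g)=\ell^{-1}\sum_{v\in V_2}\chi(gv)$, we have $\Q(\chi_1)=\Q(\chi)$. Apply the induction hypothesis to $\chi_1$.
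\end{proof}

Fix such $U_i$ and $n_i$, and let $S_i$ be the ring $S$ belonging to $U_i$. In the notation of Theorem \ref{t1.4} (2), choose $\theta_j\in B(\pi)$ of genus $u_jx_j$. Applying $M\mapsto M_{U_i}$ to the local components of $x_j$ gives a genus over $\Lambda_{U_i}$. Choose any pair $\mathcal L_{ij}\in\fn{Pic}(U_i)$ adapted to this genus, and define
\begin{equation}\label{e2}
\f b_j=\sum_i n_i\fn{ind}_{U_i}\Bigl(u_j\mathcal L_{ij}-\bigl(S_i,\,t_{(\theta_j)_{U_i}}\bigr)\Bigr).
\end{equation}
The argument of $\fn{ind}_{U_i}$ lies in $C(\Sigma_{U_i})$ by Lemma \ref{l3.3} and Formula \eqref{e1}. Note that $\f b_j$ is computed from local lattices and ideals of cyclotomic fields. No global $\pi$-lattice of genus $x_j$ is needed.

\begin{proof}[Proof of Theorem \ref{t1.4}]
By Lemmas \ref{l2.2}, \ref{l3.3} (1) and \ref{l4.2}, every $M\in I(\pi)$ of genus zero satisfies
\begin{equation}\label{e3}
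M=\sum_i n_i\fn{ind}_{U_i}(\det M_{U_i})\quad\text{in }C(\Q\pi).
\end{equation}

(1) If $\theta$ is a relation of $\pi$, then $\theta_{U_i}$ is a relation of $U_i$, and \eqref{e3} gives
\[
\delta(\theta)=\sum_i n_i\fn{ind}_{U_i}\f c(\theta_{U_i}).
\]
Conversely, let $\theta$ be a relation of any cyclotomic section $U=N/N_0$. Inflate $f\theta$ to $N$ and induce it to $\pi$. The result is a relation $\theta'$ of $\pi$. Since $\delta(f\theta)=\f c(\theta)$, Lemma \ref{l2.2} gives $\delta(\theta')=\fn{ind}_U\f c(\theta)$.

\medskip
(2) Lift each $x_j$ to $M_j\in I(\pi)$. For $j\le h'$ the element $u_jM_j-\theta_j$ has genus zero, and $\det\,(M_j)_{U_i}\equiv\mathcal L_{ij}$ modulo $C(\Sigma_{U_i})$. By \eqref{e3}, $u_jM_j-\theta_j\equiv\f b_j$ modulo $u_jC(\Q\pi)$. After changing the lift, we may assume that $\theta_j=u_jM_j-\f b_j$ in $I(\pi)$. Now $I(\pi)=C(\Q\pi)\oplus\bigoplus_j\Z M_j$, and $B(\pi)$ is generated by the $\theta_j$ and the relations. So (2) follows from (1).

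\medskip
(3) By (1), it suffices to consider $\fn{ind}_U\f c(\theta)$ with $U$ not quaternionic. Let $b$ and $\f a$ be as in Definition \ref{d3.4}. The element $\sigma_i(b)/b^i$ is fixed by $\Gamma$, because $g(b)/b\in\pm A$. Hence $\sigma_i\f c(\theta)=i\,\f c(\theta)$. The first assertion follows, since $\fn{ind}_U$ commutes with $\sigma_i$.

Thus $c$ is killed by the greatest common divisor $d$ of the numbers $i-1$ with $\sigma_i|_K=1$. We have $d\mid 2|\pi|$, and $\zeta_d$ is fixed by all these $\sigma_i$. So $\zeta_d\in K$, which proves the second assertion.

Finally, suppose that $\Sigma$ ramifies at a real place, so that its characters $\chi$ are symplectic. Let $\psi$ run over the characters of $\Sigma_U$. If these are not real, then $\langle\chi,\psi^\pi\rangle=\langle\chi,\bar\psi^\pi\rangle$. If they are real, they are afforded by real representations, and $\langle\chi,\psi^\pi\rangle$ is even. In both cases, the formula of Lemma \ref{l2.2} shows that the $\Sigma$-component of $\fn{ind}_U$ on id\`eles is $x\mapsto x\bar x$ followed by a homomorphism which preserves unit id\`eles and totally positive global elements. The ideal $\f a\bar{\f a}$ is generated by the totally positive element $b\bar b\in F^\Gamma$. Hence $c=0$.
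\end{proof}

%------------------------------------S5
\section{A devissage theorem}

Let $G$ be as in Definition \ref{d1.5}. Then $A$ is cyclic, normal and its own centralizer, so Section 3 applies with $a=mz$. The group $G$ is quaternionic exactly when $e_\infty=2$, and $C(\Sigma_G)=C_G$.

As $\Gamma$ acts faithfully on $C_m$, we have $\Gamma_p=1$ for $p\nmid m$. For $p\mid m$, the order $e_p$ of $\Gamma_p$ is prime to $p$ and hence divides $p-1$. So $F/K$ is tamely ramified, and $\Lambda_G$ is hereditary by the theorem of Williamson and Harada \cite[Theorem 40.15]{Re}. Let $B^*(G)\subset K_0(\Lambda_G)$ be the subgroup generated by the lattices $(\Z Y)_G$, where $Y$ runs over the finite $G$-sets. Define
\[
T^*(G)=K_0(\Lambda_G)/B^*(G).
\]

The following theorem takes the place of the devissage in \cite{EM2,Sw,EK}. It does not use exact sequences between the quotients of $\Z\pi$.

\begin{theorem}\label{t5.1}
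If all Sylow subgroups of $\pi$ are cyclic, then
\[
\Psi:I(\pi)\to\bigoplus_{N\lhd\pi}K_0(\Lambda_{\pi/N}),\qquad M\mapsto(M_{\pi/N})_N,
\]
is an isomorphism. It induces an isomorphism $T(\pi)\simeq\bigoplus_NT^*(\pi/N)$.
\end{theorem}

\begin{proof}
Step 1. Sorting the irreducible characters by their kernels gives $\Q\pi=\prod_N\Sigma_{\pi/N}$. By Lemmas \ref{l2.2} and \ref{l2.3}, $\Psi$ is therefore an isomorphism on the elements of genus zero. It remains to show that, for each prime $p$, the local map
\[
\Psi_p:I_p(\pi)\to\bigoplus_NK_0\bigl((\Lambda_{\pi/N})_p\bigr)
\]
is an isomorphism. If $N$ is the kernel of the action on a lattice $M$, then $M_{\pi/N'}=0$ unless $N'\supset N$. Thus $\Psi_p$ is block triangular in the bases of indecomposable modules. It suffices to prove the following for each quotient $G$ of $\pi$: the map $M\mapsto M_G$ is a bijection from the faithful indecomposable summands of permutation $\Z_pG$-lattices to the indecomposable projective $(\Lambda_G)_p$-modules.

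\medskip
Step 2. Write $A=P\times A'$, where $P$ is the Sylow $p$-subgroup of $A$. Let $e\in\Z_pA'$ be the idempotent belonging to the faithful characters of $A'$. It is central in $\Z_pG$, and a faithful indecomposable $M$ satisfies $M=eM$.

If $P=1$, then $e\Z_pG=(\Lambda_G)_p$. All non-zero lattices over this hereditary order are faithful and projective over $\Z_pG$, and the claim is clear.

If $P\neq1$, then $G$ has a unique subgroup of order $p$. It acts trivially on $\Z_p[G/H]$ whenever $p$ divides $|H|$. So the faithful indecomposable summands of permutation lattices are exactly the indecomposable projective $e\Z_pG$-modules. The ring $(\Lambda_G)_p$ is the quotient of $e\Z_pG$ by the ideal generated by $\Phi_{|P|}(\xi)$, where $\xi$ generates $P$. This ideal lies in the radical, because $P$ is a normal $p$-subgroup and $\Phi_{|P|}(1)=p$. Hence the indecomposable projective modules over the two rings correspond bijectively.

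\medskip
Step 3. Clearly $\Psi$ maps the permutation lattices into $\bigoplus_NB^*(\pi/N)$. The group $B^*(\pi/N)$ is generated by the $(\Z[\pi/H])_{\pi/N}$ for which $N$ is the kernel of the action on $\pi/H$. The other non-zero components of $\Psi(\Z[\pi/H])$ belong to normal subgroups strictly containing $N$. By descending induction on $N$, the image of $B(\pi)$ is the whole of $\bigoplus_NB^*(\pi/N)$.
\end{proof}

%------------------------------------S6
\section{Proof of Theorem \ref{t1.6}}

By Theorem \ref{t5.1}, it remains to compute $T^*(G)$. We first find a basis of $X(\Lambda_G)$ in which the image of $B^*(G)$ is diagonal. Then we lift this basis to $K_0(\Lambda_G)$ by means of Lemma \ref{l3.3}.

\begin{proof}[Proof of Theorem \ref{t1.6}]
Write $\Lambda=\Lambda_G$, $\Sigma=\Sigma_G$ and $\tau_0=\tau^r$. Then $\langle\tau\rangle=C_r\times\langle\tau_0\rangle$ and $\tau_0^s=\zeta$. In the quaternionic case we take $j=\tau_0^{s/2}$. If $\gamma$ is even, $\epsilon$ denotes the character of $\Gamma$ of order $2$. Since $\Gamma$ is cyclic and $\Gamma_p\cap\Gamma_q=1$ for $p\ne q$, the integers $e_p$ are pairwise coprime.

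\medskip
Step 1. We describe $X(\Lambda)$. At a prime of $K$ not dividing $m$, the completion of $\Lambda$ is an Azumaya algebra, hence a matrix ring.

Let $\f p$ be a prime of $K$ over $p\mid m$, with residue field $\kappa$. Let $\f r$ be the radical of $S_{\f p}$, and put $J=\langle\tau^{\gamma/e_p}\rangle$, a group of order $ze_p$. The group $J$ acts trivially on $S_{\f p}/\f r$, which is a Galois $\kappa$-algebra with group $\Gamma/\Gamma_p$. So $\Lambda_{\f p}/\f r\Lambda_{\f p}$ is a cyclic Azumaya algebra, hence a matrix algebra, over the product of finite fields
\[
\kappa'=\kappa\otimes_{\kappa Z}\kappa J\simeq\kappa[X]/(X^{e_p}-\zeta).
\]
It follows that $K_0(\Lambda_{\f p})\simeq K_0(\kappa')$. A lattice $M$ corresponds to the $\kappa'$-module $W$ for which $M/\f rM\simeq(S_{\f p}/\f r)\otimes_\kappa W$ as $(S_{\f p}/\f r)\otimes_\kappa\kappa'$-modules. In particular, $\dim_\kappa W$ is the $S$-rank of $M$.

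The $F$-dimensions of the $\Sigma$-modules are the multiples of the Schur index of $\Sigma$, which is the least common multiple of the local indices. We conclude that
\[
X(\Lambda)=\{(\nu,(W_{\f p})_{\f p\mid m}):\ \nu\in e_\infty\Z,\ W_{\f p}\in K_0(\kappa'),\ \dim_\kappa W_{\f p}=\nu\}.
\]
Since $e_p\mid q_p-1$, every irreducible factor of $X^{e_p}-\zeta$ has degree equal to the order of $\zeta$ in $\kappa^\times/\kappa^{\times e_p}$. So $\kappa'$ has $l_p=\gcd\{e_p,(q_p-1)/z\}$ simple factors, and $X(\Lambda)$ has rank $1+\sum_pg_p(l_p-1)$.

\medskip
Step 2. We find the image of $B^*(G)$ in $X(\Lambda)$. For a prime $\ell\mid a$, the only subgroup of $G$ of order $\ell$ lies in $A$. By Hall's theorem, a subgroup $H$ with $H\cap A=1$ is therefore conjugate to a subgroup of $C_r$. Hence $B^*(G)$ consists of the elements
\[
L(Y)=\Lambda\otimes_{\Z C_r}\Z Y,\qquad Y\in B(C_r).
\]
Write $J=J'\times C_{r_p}$ with $|J'|=zs_p$, and put $E=\kappa\otimes_{\kappa Z}\kappa J'$. Then $E$ is a multiplicity-free module of dimension $s_p$, the algebra $\kappa C_{r_p}$ is split, and $\kappa'=E\otimes\kappa C_{r_p}$. The genus of $L(Y)$ is
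\[
\nu=s|Y|,\qquad W_{\f p}=(s/s_p)\,E\otimes\kappa Y .
\]

If a prime power $\ell^i>1$ divides the order of a cyclic group, let $\beta_{\ell^i}$ be the transitive set of cardinality $\ell^i$ minus $\ell^i$ fixed points. For $d=\prod\ell^i$ put $\beta_d=\prod\beta_{\ell^i}$. The $\beta_d$ form a basis of the Burnside ring, $\beta_1$ is the point, and $|\beta_d|=0$ for $d>1$. Define elements of $X(\Lambda)$ by
\begin{align*}
x&:\quad \nu=s_0,\quad W_{\f p}=(s_0/s_p)E;\\
x_{p,d}&:\quad \nu=0,\quad W_{\f p}=E\otimes\kappa\beta_d\ \text{ for }\f p\mid p,\quad W_{\f p}=0\ \text{ for }\f p\nmid p,
\end{align*}
where $d\mid r_p$ and $d>1$. They are linearly independent.

They also form part of a basis of $X(\Lambda)$. For suppose that $cx+\sum c_{p,d}x_{p,d}\in X(\Lambda)$ with rational coefficients. Then $cs_0/e_\infty\in\Z$, and each $(cs_0/s_p)\beta_1+\sum_dc_{p,d}\beta_d$ is a rational-valued virtual character of $C_{r_p}$. Such characters come from $B(C_{r_p})$. So the $c_{p,d}$ and the $cs_0/s_p$ are integers, and hence $c\in\Z$.

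Let $\ell^u$ be the $\ell$-part of $r/r_p$. Restriction from $C_r$ to $C_{r_p}$ sends $\beta_{\ell^i}$ to $0$ if $1\le i\le u$, and to $\ell^u\beta_{\ell^{i-u}}$ if $i>u$. As the $r_p$ are pairwise coprime, an element $\beta_{d'}\in B(C_r)$ with $d'>1$ has non-zero restriction to at most one $C_{r_p}$. Thus the genus of $L(\beta_{d'})$ is either $0$ or one of the elements $w_{p,d}x_{p,d}$, and each of the latter occurs. The genus of $L(\beta_1)$ is $wx$.

\medskip
Step 3. We show that $B^*(G)\cap C_G=\langle\f c\rangle$. Use the representatives $\tau_0^i\otimes v$, with $0\le i<s$ and $v\in Y$, in Formula \eqref{e1}. We get
\begin{equation}\label{e4}
\det L(Y)=\bigl(S,\ t^{|Y|}\fn{sgn}(Y)^s\bigr).
\end{equation}
Here $\fn{sgn}(Y)$ is the sign character of $Y$, inflated along $G\to C_r$, and $t$ is the cocycle with $t_c=c^s$ on $A$, $t=1$ on $C_r$ and $t_{\tau_0}=(-1)^{s-1}\zeta$. In particular, if $|Y|=0$, then $\det L(Y)$ is $0$ or $(S,\epsilon)$, and it is $0$ if $r$ is odd.

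Let $r$ be even, so that $s$ is odd. By Lemma \ref{l3.3} (2), $(S,\epsilon)\in C_G$ if and only if $\epsilon$ is trivial on all the $\Gamma_p$, i.e.\ if and only if $r/\prod r_p$ is even. In this case choose $b\ne0$ with $\tau(b)=-b$. Then $(S,\epsilon)$ is the class of $bS\cap K=b\cdot\{v\in S:\tau(v)=-v\}$, which is $\f c$. Moreover, $L(\beta_2)$ then has genus zero and determinant $(S,\epsilon)$. This proves the claim.

We record one more fact. Suppose that $\gamma$ is even and that $\tau^{\gamma/2}$ inverts an element $\xi\neq1$ of $C_m$. Then
\[
b_\xi=\prod_{0\le i<\gamma/2}\tau^i(\xi-\xi^{-1})
\]
satisfies $\tau(b_\xi)=-b_\xi$, so that $(S,\epsilon)=(b_\xi S,1)$ if $G$ is not quaternionic. If all the $e_p$ are odd, then $\tau^{\gamma/2}$ lies in no inertia group, so it inverts the Sylow subgroups of $C_m$ for two different primes $p,q$. Taking $\xi$ of order $pq$, we get a unit $b_\xi$. Hence
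\begin{equation}\label{e5}
(S,\epsilon)=0\quad\text{if $\gamma$ is even, $e_\infty=1$ and all the $e_p$ are odd.}
\end{equation}

\medskip
Step 4. We show that $x_{p,d}$ has a lift $M\in K_0(\Lambda)$ with $w_{p,d}M\in B^*(G)$. Choose $Y$ such that $L(Y)$ has genus $w_{p,d}x_{p,d}$. The determinant of $J$ on $E\otimes\kappa\beta_d$ is $\fn{sgn}(\beta_d)^{s_p}$.

Case 1. This character is trivial. Then $(S,1)$ is adapted to $x_{p,d}$, and there is a lift $M$ with $\det M=0$.

Case 2. It is not trivial. Then $d$, $e_p$ and $r$ are even, and $v=\gamma/(e_pw_{p,d})$ is odd. Let $\xi$ generate the Sylow $p$-subgroup of $A$. The ideal $(1-\xi)S$ is the product of the primes over $p$. So $((1-\xi)^{e_pv/2}S,1)$ is adapted to $x_{p,d}$, and there is a lift $M$ with this determinant. The involution of $\Gamma$ lies in $\Gamma_p$, so it inverts $\xi$. Hence
\[
w_{p,d}\det M=\bigl((1-\xi)^{\gamma/2}S,1\bigr)=(b_\xi S,1)=(S,\epsilon).
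\]

In both cases $w_{p,d}M-L(Y)$ lies in $C_G$ and equals $0$ or, for even $r$, $(S,\epsilon)$. By Step 3 it belongs to $B^*(G)$.

\medskip
Step 5. We show that $x$ has a lift $M$ with $wM-L(\beta_1)=\f b$.

First we check that $\eta$ and $\f a$ exist. Since $w\mid s/s_p$ for all $p$, the cyclic extension $K_w/K$ is unramified at the finite primes, so every unit is a local norm there. If $K$ is real and $w>1$, then $z=2$ and $e_\infty=2$; and if $e_\infty=2$, then $(-1)^{s_0-1}\zeta=1$. So $\eta$ exists by Hasse's norm theorem. The automorphism $\tau_0$ generates $\fn{Gal}(K_w/K)$, and $\f a$ exists because the ideal $(\eta)$ has trivial norm.

Put $\eta_i=\eta\,\tau_0(\eta)\cdots\tau_0^{i-1}(\eta)$. Then $\eta_w=(-1)^{s_0-1}\zeta$, $\eta_s=\zeta^{s_0}$ and $\eta_i\tau_0^i(\f a)=\f a$. Hence there is a cocycle $y$ of $G$ with
\[
y_c=c^{s_0}\ \ (c\in A),\qquad y=1\text{ on }C_r,\qquad y_{\tau_0^i}=\eta_i .
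\]
We claim that $(\f aS,y)$ is adapted to $x$. Condition (a) is clear. The group $J\subset C_r\times\langle\tau_0^w\rangle$ fixes $K_w$, so it acts on $\f aS/\f P\f aS$ through $y$. On $\langle\tau_0^w\rangle$, the cocycle $y$ is the determinant of $\kappa\otimes_{\kappa Z}\kappa\langle\tau_0^w\rangle$, and this module restricts to $(s_0/s_p)E$ on $J'$. This gives (b$'$). In the quaternionic case $y_g=(gjg^{-1}j^{-1})^{s_0/2}$, since these two cocycles agree on $C_m$ and are trivial on $\langle\tau\rangle$. This gives (c).

Choose the lift $M$ with $\det M=(\f aS,y)$. Put $b=\eta_0\eta_1\cdots\eta_{w-1}$, which is admissible. Then
\[
b^{-1}\f a^wS=N_{K_w/K}(\f a)S,\qquad \tau_0(b)/b=(-1)^{s_0-1}\zeta\,\eta^{-w}.
\]
By Formula \eqref{e4},
\[
w\det M-\det L(\beta_1)=(\f a^wS,\ y^w/t)=\bigl(N_{K_w/K}(\f a)S,\ y'\bigr),
\]
where $y'$ is trivial on $A$ and on $C_r$, and $y'_{\tau_0}=(-1)^{s-s_0}$. If $s-s_0$ is even, then $y'=1$. Otherwise $s$ is even, $r$ and $s_0$ are odd, and $y'=\epsilon$; then $(S,y')=0$ by \eqref{e5}. In either case $wM-L(\beta_1)=\f b$.

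\medskip
Step 6. By Step 1, we need $\sum_p\rho_p$ further elements to complete $x$ and the $x_{p,d}$ to a basis of $X(\Lambda)$. Lift them arbitrarily, and lift $x$ and the $x_{p,d}$ as in Steps 4 and 5. This identifies $K_0(\Lambda)$ with $C_G\oplus X(\Lambda)$. By Steps 2--5, $B^*(G)$ becomes the subgroup generated by $\f c$, $wx-\f b$ and the $w_{p,d}x_{p,d}$. The theorem follows.
\end{proof}

\begin{remark}
We indicate how Theorem \ref{t1.2} is recovered. Since $r_p\mid l_p$, we have $\rho_p=0$ if and only if $l_p=r_p\le2$, with $g_p=1$ when $r_p=2$. Suppose that $\pi=C_m\rtimes C_n$ with $m>1$ and that $T(\pi)$ is finite. The quotients $C_p\rtimes C_e$ with faithful action show that $\tau$ inverts $C_m$.

The remaining conditions come from the quotients whose commutator subgroup is a non-trivial $p$-group. For $2z\mid n$, they say that $p$ generates $(\Z/z\Z)^\times$ if $z$ is odd, and that the order of $p$ modulo $2z$ is twice its order modulo $z$ if $z$ is even. Together they say that each $p\mid m$ generates $(\Z/n\Z)^\times$. So $n=2$, $2q^f$ or $4$, which gives the list. For all quotients of these groups $w=w_{p,d}=1$, and $\f c=0$ by \eqref{e5}.
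\end{remark}

%------------------------------------S7
\section{Some special groups}

\begin{prop}\label{p7.1}
Let $\pi=C_m\rtimes C_n$ be as in Definition \ref{d1.5}. If $4\nmid n$, then $\iota$ is injective. If $n$ is square-free or $m$ is a prime power, then $T(\pi)$ is the direct sum of $\CO$ and a free abelian group.
\end{prop}

\begin{proof}
The hypotheses pass to quotients. By \eqref{e5}, $\f c\ne0$ requires both $\prod r_p$ and $r/\prod r_p$ to be even. If $n$ is square-free, then $s=1$ and $\gamma/e_p$ is prime to $zr_p$. If $m>1$ is a power of $p$, then $e_p=\gamma$. In both cases $w=w_{p,d}=1$ and $\f c=0$.
\end{proof}

For the group $C_{15}\rtimes C_4$ of \cite[Example 4.3]{EM1} we have $K=\Q(\sqrt{-15})$ and $w_{5,2}=2$, and $\f c$ is the class of the prime over $3$. Theorem \ref{t1.6} gives $T(\pi)\simeq\Z\oplus\Z/2\Z$, where the free part comes from the quotient $C_5\rtimes C_4$. Here $\CO\simeq\Z/2\Z$, but $\iota=0$.

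\begin{prop}\label{p7.2}
Let $p\equiv5\pmod 8$ and $q\equiv9\pmod{16}$ be primes. Let $\pi=C_{pq}\rtimes C_8$, where $\tau$ acts with order $4$ on $C_p$ and with order $8$ on $C_q$. Then $\fn{Ker}(\iota)\simeq\Z/2\Z$ if $x^2-pqy^2=-1$ is solvable in integers, and $\fn{Ker}(\iota)=0$ otherwise. The first case occurs for $pq=365$ and the second for $pq=205$.
\end{prop}

\begin{proof}
By Proposition \ref{p7.1}, the proper quotients do not contribute. For $G=\pi$ we have $r=8$, $e_p=1$ and $e_q=2$. So $\fn{Ker}(\iota)$ is generated by $\f c=(S,\epsilon)$, which vanishes if and only if $\tau(u)=-u$ for some unit $u$ of $S$. Note that $\tau$ changes the signs of $\sqrt p$ and $\sqrt q$.

Suppose that $u$ exists. After taking a norm of odd degree, we may assume that $u$ lies in the maximal subfield of $F$ of $2$-power degree. Its Galois group is $\langle\tau_p\rangle\times\langle\tau_q\rangle$, where $\tau=\tau_p\tau_q$ and the two factors are the inertia groups at $p$ and $q$. Complex conjugation is $\tau_p^2\tau^4$, so $\bar u=\tau_p^2(u)\equiv u$ modulo the primes over $p$. But $\bar u/u$ is a root of unity fixed by $\tau$, hence equal to $\pm1$. So $\tau_p^2(u)=u$, and $u\in\Q(\sqrt p,\sqrt q)$. Thus $u\sqrt p$ generates the prime over $p$ in $\Q(\sqrt{pq})$. Conversely, a generator of this prime, divided by $\sqrt p$, is a unit $u$ as required.

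By the classical theory of ambiguous ideals, this prime is principal if and only if the fundamental unit of $\Q(\sqrt{pq})$ has norm $+1$, i.e.\ if and only if the equation is not solvable. The fundamental units $(19+\sqrt{365})/2$ and $(43+3\sqrt{205})/2$ have norms $-1$ and $+1$.
\end{proof}

\begin{prop}\label{p7.3}
For $\pi=C_3\times Q_{532}$, the map $\iota$ is injective, but its image is not a direct summand of $T(\pi)$.
\end{prop}

\begin{proof}
Here $\pi=C_{133}\rtimes C_{12}$, and $\tau$ acts by inversion. All quotients have $\gamma\le2$, so $\iota$ is injective by \eqref{e5}. For $G=\pi$ we have $z=6$, $r=s_0=1$ and $w=2$. It suffices to show that $\f b\notin2C_G$.

Put $\omega=-\zeta$, a primitive cube root of unity, and put $\alpha=(7+\sqrt{57})/2$, $\beta=(1+\sqrt{-7})/2$. Then $\alpha\tau(\alpha)=-2$ and $\beta\tau(\beta)=2$, so we may take $\eta=\omega^2\alpha/\beta$. The prime $2$ splits completely in $\Q(\sqrt{57},\sqrt{-7})$, and its prime divisor $\f P=(\alpha,\tau(\beta))$ satisfies $(\alpha/\beta)=\f P/\tau(\f P)$. Hence $\f b$ is the class of $\f qO_K$, where $\f q$ is a prime over $2$ in $\Q(\sqrt{-399})$.

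Put $K'=\Q(\omega,\sqrt{133})$. As $[K:K']=27$, it is enough to show that the class of $\f qO_{K'}$ is not a square. This ideal is a prime with residue field $\mathbb F_4$. The polynomial $X^2+X-3\omega$ has discriminant $1+12\omega$, of norm $133$. Since the primes over $7$ and $19$ ramify in $K'/\Q(\omega)$, the polynomial defines an unramified extension of $K'$. It is irreducible over $\mathbb F_4$. So the extension is quadratic and $\f qO_{K'}$ is inert in it. Artin reciprocity finishes the proof.
\end{proof}

The next example shows that the odd part of the bound in Theorem \ref{t1.4} (3) is attained.

\begin{prop}\label{p7.4}
Let $N>1$ be odd, and let $p,q\equiv1\pmod N$ be distinct primes. Let $\pi=C_N\times(C_{pq}\rtimes\Gamma)$, where $\Gamma\simeq C_N$ acts faithfully on both $C_p$ and $C_q$. Then $C^q(\Z\pi)/\widetilde C(\Z\pi)$ contains an element of order $N$.
\end{prop}

\begin{proof}
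Take $U=\pi$ and $A=C_N\times C_{pq}$. All the $\Gamma_\ell$ are trivial, and $K$ contains exactly $2N$ roots of unity. Let $t:\Gamma\to C_N\subset A$ be an isomorphism. By Lemma \ref{l3.5} and the equality $\delta(f\theta)=\f c(\theta)$, the class $(S,t)$ lies in $\fn{Ker}(\iota)$. If $(S,t^i)=0$, then $t_g^i=g(u)/u$ for a unit $u$. The root of unity $\xi=u/\bar u$ satisfies $g(\xi)/\xi=t_g^{2i}$, and the left side has order dividing $pq$. Hence $N\mid i$.
\end{proof}

Finally we treat nilpotent groups. For $p$-groups compare \cite[Theorem 3.2]{EM2}; for the injectivity of $\iota$ compare \cite{EM1,EM3}.

\begin{theorem}\label{t7.5}
Let $\pi$ be nilpotent with Sylow subgroups $\pi_p$, and put $\pi^{(p)}=\pi/\pi_p$. Let $k_p$ be the number of conjugacy classes of non-cyclic subgroups of $\pi_p$. Let $a_p$ be the number of simple components of $\Q_p\pi^{(p)}$ minus that of $\Q\pi^{(p)}$. Let $h_p$ be the number of Galois orbits of irreducible characters of $\pi^{(p)}$ whose constituent on the Sylow $2$-subgroup has Schur index $2$ over $\Q$. Then
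\[
T^g(\pi)\simeq\CO\oplus\bigoplus_p\bigl(\Z^{a_p}\oplus(\Z/2\Z)^{h_p}\bigr)^{k_p}.
\]
\end{theorem}

\begin{proof}
Step 1. In a nilpotent hyperelementary group, every subgroup has a normal subgroup of prime power order with cyclic quotient. So such a group has no non-zero relation, and $\iota$ is injective by Theorem \ref{t1.4} (1).

\medskip
Step 2. By the Ritter--Segal theorem (see \cite{Bo}), $B(\pi_p)\to R_p=K_0(\Q\pi_p)$ is onto. Write $B(\pi_p)=N_p\oplus R_p$, where the kernel $N_p$ has rank $k_p$. Put $R=\bigotimes_qR_q$ and $R^{(p)}=\bigotimes_{q\ne p}R_q$. We have
\[
B(\pi)=\bigotimes_pB(\pi_p),\qquad I_p(\pi)=B(\pi_p)\otimes K_0(\Q_p\pi^{(p)}).
\]
By Roquette's theorem, the Schur indices of $\pi_q$ are $1$ for odd $q$ and at most $2$ for $q=2$. Hence the group of rational-valued virtual characters of $\pi^{(p)}$, modulo $R^{(p)}$, is $(\Z/2\Z)^{h_p}$. Since $\Q_p\pi^{(p)}$ has trivial Schur indices,
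\[
K_0(\Q_p\pi^{(p)})/R^{(p)}\simeq\Z^{a_p}\oplus(\Z/2\Z)^{h_p}.
\]
If $(\chi,(x_p))\in X(\pi)$, then $\chi$ is rational-valued and lies in $R_2\otimes K_0(\Q_2\pi^{(2)})$. As $h_2=0$, it lies in $R$. Therefore
\[
X(\pi)=R\oplus\bigoplus_pN_p\otimes K_0(\Q_p\pi^{(p)}),
\]
and the image of $B(\pi)$ is $R\oplus\bigoplus_pN_p\otimes R^{(p)}$. So $\fn{Coker}(\iota)$ is the second summand in the statement.

\medskip
Step 3. It remains to split the extension. Let $x$ be an element of order $2$ in the summand of $\fn{Coker}(\iota)$ indexed by $p$; then $p$ is odd. There is an element $\beta\in B(\pi_p)$ having $|\pi_p|$ fixed points under each non-cyclic subgroup and none under the cyclic ones. It acts on $T^g(\pi)$ by tensor product. It multiplies $N_p$ by the odd number $|\pi_p|$, so $\beta x=x$. Its character is zero, so it kills $\CO$ by Lemma \ref{l2.2}. Hence, if $\tilde x$ is any lift of $x$, then $\beta\tilde x$ is a lift of order $2$.
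\end{proof}

\begin{remark}
For $\pi=Q_8\times C_3\times C_3$ we get $T^g(\pi)\simeq\Z/2\Z$ and $\CO=0$. Thus, in contrast with Theorem \ref{t1.2}, the finiteness of $T^g(\pi)$ does not imply that $\iota$ is an isomorphism.
\end{remark}

\end{document}
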